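# Hot Fermion Spheres: A Sharp Mass Threshold for Dynamical Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how massive a self-gravitating Fermi gas must be before general relativity can make it dynamically unstable. Numerical surveys of the truncated Fermi–Dirac model suggest that the cold degenerate sphere has the lowest threshold. We prove a sharp form of this statement at all temperatures and degeneracies, for a class of thermally stratified spheres that contains this model. If the occupation numbers do not exceed $f_{\max}$, a sequence of equilibria that starts dilute has no unstable or neutral radial mode until its mass reaches $M_*=0.5434\,(gf_{\max})^{-1/2}m_{\rm Pl}^3/m^2$. The proof uses the exact pulsation equation and does not assume that the perturbed gas follows the equilibrium equation of state. We also show that these spheres are stable at any mass if the central velocity dispersion is below $0.397c$. We discuss the consequences for black hole seeds made of fermionic dark matter.

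## I. Introduction

High-redshift quasars and the compact sources found by JWST show that massive black holes were in place early [1,2]. One proposed origin for their seeds is the gravothermal contraction of dark matter [3]. In this picture a core evolves slowly through hydrostatic equilibria until it becomes dynamically unstable, and its mass at that moment sets the scale of the seed.

Chandrasekhar derived the equation that decides radial stability in general relativity [4]. A cold Fermi gas loses stability at the maximum mass found by Oppenheimer and Volkoff (OV) [5,6]. The underlying turning-point principle is a theorem when one barotropic equation of state governs both the equilibrium and its perturbations [7]. A hot sphere does not meet this condition, because its entropy varies from layer to layer. Heat also has competing effects: it adds pressure, but it gravitates and lowers the adiabatic index.

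Finite-temperature mass limits have been computed numerically for special families of equilibria [8–10]. Feng, Yu and Zhong [11] applied Chandrasekhar's criterion to truncated Fermi–Dirac spheres, extending their classical calculation [12]. They found a critical mass $0.54\,g^{-1/2}m_{\rm Pl}^3/m^2$ at low temperature and concluded that it is the lowest possible. That conclusion rests on a grid of models and one trial function, which can detect instability but cannot exclude it. Analytic work on the same model bounds its compactness but does not address stability [13].

In this work, we prove that no sequence starting from a dilute state becomes unstable before it reaches the OV mass. The result covers all radial modes, temperatures and degeneracies, and it allows profiles far from thermal equilibrium. The threshold rises as $f_{\max}^{-1/2}$ when phase space is only partly filled, so one bound covers the quantum, mixed and classical regimes.

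The proof compares the hot sphere with a heavier cold star. It builds on the familiar idea that softer matter supports less mass [14], and it adapts the tangent-line argument for convex nonlinear eigenvalue problems [15]. The main new step is a third-order differential inequality that makes this argument work in general relativity.

Section II defines the model, and Sec. III collects the local properties of the gas. Section IV states and proves the theorem. Section V applies it to black hole masses, and Sec. VI concludes. Appendix A derives constraints on the equilibria, Appendix B bounds the adiabatic index, and Appendix C proves three differential inequalities.

## II. The Fermi Gas Model

We set $G=c=\hbar=k_B=1$. Particles of mass $m$ and spin multiplicity $g$, with isotropic occupation numbers $f(r,E)$, have energy density and pressure

$$
\rho=\frac{g}{2\pi^2}\int fE\,k^2dk,\qquad p=\frac{g}{6\pi^2}\int fEv^2\,k^2dk, \tag{1}
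$$

where $E=(m^2+k^2)^{1/2}$ and $v=k/E$. In the metric $ds^2=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+r^2d\Omega^2$, the Tolman–Oppenheimer–Volkoff (TOV) equations are

$$
M_r'=4\pi r^2\rho,\qquad p'=-(\rho+p)\Phi',\qquad \Phi'=\frac{M_r+3pV}{r(r-2M_r)}, \tag{2}
$$

with $V=4\pi r^3/3$ and $e^{-2\Lambda}=1-2M_r/r$. An *equilibrium* is a regular solution with continuous density whose pressure vanishes at a finite radius $R$. Its mass is $M$, and its central values are $\rho_0$ and $p_0$. We assume $0\le f\le f_{\max}$. The Pauli principle always allows the choice $f_{\max}=1$.

We call an equilibrium *admissible* if its interior profiles are continuously differentiable and:

1. at each radius, $f$ is nonincreasing and log-concave in $E$;
2. $\rho$ does not increase outward;
3. $e^{-\Phi}(\rho-3p)/p$ does not decrease outward.

For a nonrelativistic classical gas, $(\rho-3p)/p\simeq m/T$. Condition 3 then says that the redshifted temperature $Te^\Phi$ does not rise outward, as in a core that loses heat.

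The main example is the distribution of Refs. [11,16],

$$
f=\frac{1-e^{(\epsilon-\epsilon_c)/T}}{e^{(\epsilon-\mu)/T}+1}\quad\text{for }\epsilon=E-m\le\epsilon_c, \tag{3}
$$

with $f=0$ above the cutoff. Here $T$, $m+\mu$ and $m+\epsilon_c$ are proportional to $e^{-\Phi}$. As in Ref. [11], we write $b=T(R)/m$, $w=\epsilon_c/T$ and $\alpha=\mu/T$. Appendix A shows that these spheres are admissible for all parameter values.

Our reference is the cold gas with $f=f_{\max}$ up to a Fermi momentum. Its maximum-mass star, the OV star, has mass, mean density and central pressure [10,17]

$$
M_*=\frac{0.5434}{\sqrt{gf_{\max}}}\frac{m_{\rm Pl}^3}{m^2},\qquad 
\bar\rho_*=1.2\times10^{-3}gf_{\max}m^4,\qquad 
p_*=1.1\times10^{-3}gf_{\max}m^4. \tag{4}
$$

These published values are the only numerical input to the proof. They enter through one inequality, which holds with a 40% margin. We call an equilibrium *dilute* if $\rho\le\bar\rho_*$ everywhere.

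## III. Fermi Degeneracy Pressure

At a given pressure, the cold gas is the densest. Let $f_F$ be the cold distribution with the same pressure as $f$. Let $v_F$ be its Fermi velocity and $\rho_F(p)$ its energy density. Then

$$
\rho-\rho_F(p)=\frac{g}{2\pi^2}\int(f-f_F)\,E\left(1-\frac{v^2}{v_F^2}\right)k^2dk\le0, \tag{5}
$$

because the two brackets have opposite signs. Equality requires $f=f_F$. In terms of $\theta\equiv p/(\rho+p)$, this reads $\theta\ge\theta_F(p)$. Also $\theta<1/4$.

An adiabatic compression rescales all momenta and leaves the occupation numbers unchanged. With $n$ the number density, the adiabatic index is therefore

$$
\Gamma=\frac{d\ln p}{d\ln n}=\frac53-\frac{\langle v^4\rangle}{3\langle v^2\rangle}, \tag{6}
$$

where the averages are weighted by energy, so that $\langle v^2\rangle=3p/\rho$. Appendix B shows that condition 1 implies

$$
\max\left\{\frac43,\ \frac53\Big(1-\frac p\rho\Big)\right\}\le\Gamma\le\frac53-\frac p\rho . \tag{7}
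$$

It also shows that $\Gamma$ does not increase under compression, and that $\Gamma\le1+p/u$, where $u=\rho-mn$. The last expression is the index used in Ref. [11]. Raising the index can only improve stability, so our results hold for that choice as well.

We will replace the adiabat of each layer by its tangent polytrope. Put $\eta=1-1/\Gamma\in[\frac14,\frac25]$, and let $D=P\,\partial_P$ act on a running pressure $P\ge p$. Define

$$
h(P)=1+\frac\theta\eta\left[(P/p)^\eta-1\right],\qquad \hat\theta=D\ln h . \tag{8}
$$

Here $h$ is the enthalpy per particle, normalized at $P=p$, and $D\hat\theta=\hat\theta(\eta-\hat\theta)$. On the true adiabat, $\theta$ obeys the same equation with a running value of $\eta$ that is no larger. The true adiabat also satisfies Eq. (5). Hence

$$
\theta_F(P)\le\hat\theta(P)\le\tfrac25\qquad\text{for }P\ge p. \tag{9}
$$

## IV. Dynamical Instability

A radial displacement $\xi e^{i\omega t}$ obeys the pulsation equation [4,18]

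$$
(\mathsf P\zeta')'+\left[\mathsf Q+\omega^2(\rho+p)e^{3\Lambda+\Phi}r^{-2}\right]\zeta=0,\qquad \zeta=r^2e^{-\Phi}\xi, \tag{10}
$$

where

$$
\mathsf P=\frac{\Gamma p\,e^{\Lambda+3\Phi}}{r^2},\qquad 
\mathsf Q=\frac{(\rho+p)e^{\Lambda+3\Phi}}{r^2}\left(\Phi'^2+\frac{4\Phi'}r-8\pi pe^{2\Lambda}\right).
$$

We call the sphere *stable* if $\int_0^R(\mathsf P\zeta'^2-\mathsf Q\zeta^2)\,dr>0$ for every nonzero bounded $\zeta$ that is $O(r^3)$ at the center. Every mode then has $\omega^2>0$. The criterion $\langle\gamma\rangle>\gamma_{\rm cr}$ of Ref. [11] tests only $\zeta=r^3$.

**Theorem.** *Consider a continuous family of equilibria with $f\le f_{\max}$ and $M<M_*$, at least one of which is dilute. Then every admissible member of the family is stable. The statement fails if $M_*$ is replaced by any larger mass.*

Continuity means that $M$ and $\rho(r)$ depend continuously, uniformly in $r$, on a parameter in $[0,1]$. The temperature and entropy profiles may change freely along the family. Sharpness follows from the cold sequence, which is admissible and has a neutral mode at $M=M_*$ [6,7]. The rest of this section proves stability.

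Let a dot denote the derivative with respect to $\tau=\ln(p_0/p)$, and define

$$
q=\frac{M_r+3pV}{3(r-2M_r)},\qquad \chi=\frac{3pV}{M_r+3pV},\qquad H=M_r+pV. \tag{11}
$$

Equation (2) becomes

$$
\begin{aligned}
\dot V&=\frac{\theta V}q,& \dot H&=pV\left(\frac1q-1\right),\\
\dot q&=\left(\tfrac13+\tfrac23\theta+q\right)\chi-\left(\tfrac13+2q\right)\theta,&
\dot\chi&=\chi\left[\frac{3\theta-(1+2\theta)\chi}{3q}-1+\chi\right].
\end{aligned}\tag{12}
$$

Condition 2 gives $M_r\ge\rho V$, and $\dot\Phi=\theta$. Conditions 2 and 3 thus imply

$$
\chi\le\frac{3\theta}{1+2\theta},\qquad \frac{d}{d\tau}\frac1\theta\ge1-4\theta>0. \tag{13}
$$

In particular, $\theta$ decreases outward.

Let $\zeta_0$ be the regular solution of Eq. (10) with $\omega=0$, and set $\beta=\Gamma r\zeta_0'/(3\zeta_0)$. In terms of Lagrangian perturbations, $\beta=-(\Delta p/p)/(\Delta V/V)$. It measures how stiffly all the matter inside $r$ resists an external load. It equals $\Gamma$ at the center and satisfies

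$$
\dot\beta=\frac\theta q\,\beta\left(1-\frac\beta\Gamma\right)+\beta(1-2\theta-\chi)-\frac43-q+\frac23\chi . \tag{14}
$$

We must show that $\beta$ stays positive.

Choose a ceiling slightly above $f_{\max}$ whose OV star, denoted $Y$, is still heavier than every member of the family. By Eq. (5), its equation of state satisfies $\rho_Y(P)>\rho_F(P)$ for $P>0$. Equivalently, $\theta_Y(P)<\theta_F(P)$. The following three lemmas are proved in the Appendices.

**Lemma 1.** *Every member of the family has $\rho_0<\rho_0^Y$, and $M_r<M_r^Y<r/4$ for $r>0$. As functions of pressure, $H(p)<H_Y(p)$ for $0\le p<p_0$.*

**Lemma 2.** *In an admissible sphere, as long as $\beta$ remains positive, $\beta<23/12$ wherever $\theta\ge1/20$.*

**Lemma 3.** *Let $\bar\beta=\frac43+\frac95q+\frac53\chi$. If $\theta\le1/20$ and $\beta>\bar\beta$ at some radius of an admissible sphere, then $\beta>\bar\beta$ at all larger radii.*

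The fourth lemma is where the mass bound controls the perturbation.

**Lemma 4.** *In an admissible member of the family, $\beta$ reaches $23/12$ at an interior point without first vanishing.*

*Proof.* Suppose instead that $0<\beta<23/12$ for $0<\tau<\tau_1$, where either $\tau_1=\infty$ or $\beta(\tau_1)=0$. To each layer $\tau$ we attach a trial compression curve,

$$
\hat H(P)=a_0+a_1P^{1/4}+a_2P^{2/5},\qquad \hat V=\partial_P\hat H,\qquad \hat M=\hat H-P\hat V. \tag{15}
$$

It satisfies the first law, $d\hat M=-P\,d\hat V$. With $y=-D\ln\hat V$, we fix the coefficients $a_i(\tau)$ by

$$
\hat H=H,\qquad \hat V=V,\qquad y=1/\beta\qquad\text{at }P=p. \tag{16}
$$

Equation (15) gives $Dy=(y-\frac34)(y-\frac35)$. As $P$ rises from $p$, therefore, $y$ stays above $12/23$, $\hat V$ decreases to zero, and $\hat M$ increases.

By Lemma 1 the curve starts below the graph of $M^Y$ as a function of $V$. It meets that graph exactly once, at a point with $P=P_1(\tau)>p$ and $\hat V=V_1(\tau)$. Let $p_1(\tau)$ be the pressure of $Y$ at $V_1$. We claim that

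$$
p_1<P_1\qquad\text{for }0<\tau<\tau_1. \tag{17}
$$

Let $W=\partial_\tau\hat H$ at fixed $P$, and evaluate $q$ on the curve. Appendix C proves that, for $p\le P\le P_1$,

$$
W>0,\qquad D\ln W\ge\hat\theta-yq . \tag{18}
$$

We first check Eq. (17) near the center. As $\tau\to0$, $\hat H/H$ tends to the function $h_0$ of the form (15) that agrees with $h$ to second order at $p_0$. Appendix C also gives $D\ln h_0\ge\hat\theta$. By Eq. (9), the limiting mean density $\hat M/\hat V=P(1/D\ln h_0-1)$ is less than $\rho_Y(P)$. At the intersection this mean density equals $\rho_0^Y$. Hence $\lim P_1>p_0^Y=\lim p_1$.

Now suppose that $p_1=P_1$ at some first value of $\tau$. There the curve and $Y$ share the same volume, mass, pressure and $q$. We differentiate the conditions $\hat M=M^Y$ and $\hat V=V_1$, using $\partial_\tau\hat M|_{\hat V}=W$ and the TOV equation for $Y$. This gives

$$
\dot V_1=\frac{W\theta_Y}{P_1},\qquad \dot p_1=-\frac{Wq}{V_1},\qquad \dot P_1=\frac{DW-W\theta_Y}{yV_1}.
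$$

By Eqs. (9) and (18),

$$
\dot P_1-\dot p_1\ge\frac{W(\hat\theta-\theta_Y)}{yV_1}>0 .
$$

This is impossible at a first contact, so Eq. (17) holds.

Finally, let $\tau\to\tau_1$. The volume $V_1$ is bounded away from zero, because $M^Y(V_1)\ge M_r$.

- If $\tau_1=\infty$, then $p\to0$ and $P_1\le p\,(V/V_1)^{23/12}$.
- If $\beta(\tau_1)=0$, then eventually $y\ge1/\beta$ along the arc, so $P_1\le p\,(V/V_1)^\beta$.

In both cases $P_1-p\to0$. Along a subsequence, the limit satisfies $M^Y(V_1)+pV_1=H(p)$ and $p_1\le p$. Since $p_1\le p$, the point $V_1$ lies at or outside the layer of $Y$ with pressure $p$. Thus $M^Y(V_1)+pV_1\ge H_Y(p)$, which contradicts Lemma 1. ∎

*Proof of the Theorem.* Consider the point given by Lemma 4. There $\theta<1/20$ by Lemma 2, so $\chi\le3/22$ by Eq. (13). Since $M_r<r/4$, we also have $q\le1/[6(1-\chi)]\le11/57$. Therefore

$$
\bar\beta\le\tfrac43+\tfrac95\cdot\tfrac{11}{57}+\tfrac53\cdot\tfrac3{22}<1.91<\tfrac{23}{12}.
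$$

By Lemma 3, $\beta>\bar\beta$ from this point to the surface. Equation (14) does not allow $\beta$ to diverge to $+\infty$ at an interior point. So $\zeta_0$ and $\zeta_0'$ can be taken positive throughout the interior. For any $r_1<R$,

$$
\int_0^{r_1}(\mathsf P\zeta'^2-\mathsf Q\zeta^2)\,dr=\int_0^{r_1}\mathsf P\zeta_0^2\left[\Big(\frac\zeta{\zeta_0}\Big)'\right]^2dr+\left.\frac{\mathsf P\zeta_0'\,\zeta^2}{\zeta_0}\right|_{r_1}\ge0. \tag{19}
$$

The full integral can vanish only if $\zeta\propto\zeta_0$, so that $\zeta_0$ is bounded. Since $\int^R dr/\mathsf P=\infty$, this would force $\mathsf P\zeta_0'\to0$ at the surface. L'Hôpital's rule applied to $\mathsf P\zeta_0'/p$ would then give $\beta\to\frac43+q(R)$. That contradicts $\beta>\bar\beta\to\frac43+\frac95q(R)$. ∎

Lemma 3 also gives a criterion that does not involve the mass.

**Corollary.** *An admissible sphere is stable if its central velocity dispersion satisfies $(3p_0/\rho_0)^{1/2}\le(3/19)^{1/2}\approx0.397$.*

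Indeed, at the center $\theta\le1/20$ and $\beta=\Gamma\ge30/19>\frac43+\frac5{22}\ge\bar\beta$. Lemma 3 and Eq. (19) then apply as before.

## V. Black Hole Mass

Consider a sequence of the spheres (3) at fixed $b$ and $\alpha(R)$, with $w(0)$ increasing from zero. It starts dilute. Its largest occupation number is attained at the center with $\epsilon=0$, and grows with $w(0)$. By the Theorem, a member can fail to be stable only if the mass has reached

$$
M_*=\frac{0.5434}{\sqrt g}\,\frac{m_{\rm Pl}^3}{m^2}\left[\frac{1+e^{-\alpha(0)}}{1-e^{-w(0)}}\right]^{1/2} \tag{20}
$$

at or before that member. Here $w(0)$ and $\alpha(0)$ are the central values of that member.

Equation (20) holds for every $b$ and $\alpha(R)$. It reduces to the OV mass for a degenerate center and scales as $e^{-\alpha(R)/2}$ for a classical one. It thus contains both scalings that Ref. [11] inferred separately from its tables. The comparison below uses the tabulated marginal configurations of that work.

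| $\alpha(R)$ | $b$ | $w(0)$ | $M/M_*$ |
|---|---|---|---|
| $0$ | $10^{-5}$ | $26433$ | $0.993$ |
| $0$ | $0.1$ | $3.12$ | $1.29$ |
| $-5$ | $0.05$ | $8.48$ | $1.98$ |
| $-50$ | $0.5$ | $0.662$ | $1.67$ |
| $-50$ | $5$ | $0.0648$ | $1.55$ |

The first entry is consistent with the Theorem. Its central pressure is about $1.6\,p_*$, so the criterion of Ref. [11] flags this sequence only after it has passed its maximum mass.

The bound is not vacuous in the temperature ranges where Ref. [11] finds no instability. As $bw(0)\to1$, the center becomes ultrarelativistic. On any bounded range of $\tau$, $\theta\to1/4$, and both $\Gamma$ and $1+p/u$ tend to $4/3$. The solution $\zeta_0$ of the limiting sphere $p=\rho/3$ has a node [19], which persists for nearby spheres and implies instability. This is the high-redshift mechanism of Ref. [20]. The gaps in Ref. [11] therefore reflect its trial function.

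The Theorem also gives a bound for a single configuration. Apply it to a family with one member, raising $f_{\max}$ if necessary until that member is dilute. Since $M_*\propto\bar\rho_*^{-1/2}$, every admissible sphere that is not stable satisfies

$$
M\ge M_*\min\left\{1,\ (\bar\rho_*/\rho_0)^{1/2}\right\}. \tag{21}
$$

For $g=2$ and $f_{\max}=1$,

$$
M_*\approx6.3\times10^5\,{\rm M_\odot}\left(\frac{1\,{\rm MeV}}{m}\right)^2,\qquad \bar\rho_*\approx0.06\ {\rm g\,cm^{-3}}\left(\frac m{100\,{\rm keV}}\right)^4 .
$$

Dark matter clumps form at densities far below $\bar\rho_*$. Suppose that such a clump evolves through admissible equilibria and never exceeds $10^7\,{\rm M_\odot}$. It can then become radially unstable only if $m\gtrsim250\,$keV, whatever its history of heating and cooling.

## VI. Conclusions

We proved that heat cannot lower the mass needed to destabilize a fermion sphere, within a class that includes every truncated Fermi–Dirac model. A sequence that starts dilute remains radially stable until its mass reaches $M_*$, and the constant is sharp. This turns the numerically inferred lower bound of Ref. [11] into a theorem, extends it to spheres out of thermal equilibrium, and strengthens it by the factor $f_{\max}^{-1/2}$. A central velocity dispersion above $0.397c$ is also necessary for instability.

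The result has three limits. It concerns linear radial stability. It constrains the largest mass attained before the onset of instability; a sphere that exceeds $M_*$, contracts beyond $\bar\rho_*$ and then sheds mass is covered only by Eq. (21). Finally, it assumes an ideal gas whose index is at least that of Eq. (6). The proof uses the index only through Eqs. (7) and (9). Establishing these for a gas that rethermalizes during a pulsation would extend the theorem to that case.

## Appendix A: Gravitational and thermodynamical constraints

*Admissibility of Eq. (3).* These spheres have finite radius [21]. The numerator of $f$ is positive, decreasing and concave in $E$, and the logarithm of the denominator is increasing and convex. This gives condition 1.

Moreover $f=\phi(xE)$ with $x=e^\Phi$, where $\phi$ is a fixed nonincreasing log-concave function. Since $x$ increases outward, condition 2 follows. Changing variables in Eq. (1),

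$$
x^4p\propto\int_{mx}^\infty\phi(s)\,(s^2-m^2x^2)^{3/2}\,ds .
$$

The integrand is jointly log-concave in $(s,x)$. Prékopa's theorem [22] states that marginals of log-concave functions are log-concave, so $\ln(x^4p)$ is concave in $x$. By Eq. (2), its derivative is $-(\rho-3p)/(xp)$. This gives condition 3.

*Proof of Lemma 1.* Say that a member has property (∗) if $M_r\le M_r^Y$ for all $r$. The dilute member has it, because the mean density of $Y$ inside any $r\le R_Y$ exceeds $\bar\rho_*$, and $M<M_Y$. The property is closed under limits. We show that it implies the strict inequalities of the lemma.

At $p=0$ we have $H_Y-H=M_Y-M>0$. Suppose that $H_Y-H$ has a first zero at some $p<\min(p_0,p_0^Y)$. Let $V_Y$ and $V$ be the two volumes at this pressure. There are three cases.

- If $V_Y>V$, then $M^Y(V_Y)=H-pV_Y<H-pV=M_r$. Since $M^Y$ is nondecreasing, this violates (∗).
- If $V_Y=V$, the enclosed masses agree and $\rho_Y>\rho$. Then (∗) fails just inside this radius.
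- If $V_Y<V$, use $dH/dp=-(V/q-V)$ from Eq. (12). At fixed $H$ and $p$, $\partial_V(V/q-V)=(\frac43+q-\frac23\chi)/q>0$. Hence $d(H_Y-H)/dp>0$, which is impossible at a first zero.

So there is no such zero. Since $H_Y$ vanishes at $p_0^Y$, it follows that $p_0\le p_0^Y$. Thus $H<H_Y$ for $p<p_0$, and $\rho_0<\rho_0^Y$.

Next suppose that $M_r=M_r^Y$ at some $r>0$. This point is inside $Y$, and (∗) forces the two densities to agree there. By Eq. (5), the pressure of the member exceeds the pressure $p_Y$ of $Y$. The member reaches $p_Y$ only at a larger radius, so $H(p_Y)>M_r+p_YV=H_Y(p_Y)$. This is a contradiction.

We conclude that $M_r/V<M_r^Y/V$ on the closed interval $[0,R_Y]$. Property (∗) is therefore also open, and it holds for the whole family.

Finally, $Y$ has nonincreasing density, so Eq. (2) shows that $p+3M_r^2/(8\pi r^4)$ is nonincreasing in $Y$. The product $p_0^YM_Y^2$ does not depend on the ceiling. Equation (4) gives

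$$
(M_r^Y/r)^4\le\tfrac{8\pi}3\,p_*M_*^2\approx2.7\times10^{-3}<4^{-4}. \qquad∎
$$

## Appendix B: The adiabatic index

Under $f(k)\to f(k/\lambda)$, we have $n\propto\lambda^3$ and $p\propto\lambda^5\int f\,k^4(m^2+\lambda^2k^2)^{-1/2}dk$. This gives Eq. (6). The inequalities $\langle v^2\rangle^2\le\langle v^4\rangle\le\langle v^2\rangle$ give the bounds $\frac53-p/\rho$ and $\frac43$ in Eq. (7).

For the remaining bound, write the energy weight as $F(\epsilon)\,\epsilon^{1/2}d\epsilon$. The function $F=f\,(\epsilon+2m)^{1/2}(\epsilon+m)^2$ is log-concave. Borell's inequality [23] states that for log-concave $F$, the ratio $\int_0^\infty F\epsilon^{a-1}d\epsilon\big/\int_0^\infty e^{-\epsilon}\epsilon^{a-1}d\epsilon$ is log-concave in $a>0$. Taking $a=\frac32,\frac52,\frac72$ gives $\langle\epsilon^2\rangle\le\frac53\langle\epsilon\rangle^2$.

Put $u_1=v^2/\langle v^2\rangle$ and $u_2=\epsilon/\langle\epsilon\rangle$. Since $v^2/\epsilon$ decreases, $u_2-u_1$ changes sign once, from negative to positive. It has zero mean, and $u_1+u_2$ increases, so $\langle u_2^2-u_1^2\rangle\ge0$. Thus $\langle v^4\rangle\le\frac53\langle v^2\rangle^2$, which completes Eq. (7).

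Condition 1 makes $\ln f$ concave in $\ln k$, because $E$ is convex in $\ln k$. For $\lambda'>\lambda$, the ratio $f(k/\lambda')/f(k/\lambda)$ is then nondecreasing in $k$. The pressure-weighted mean of $v^2$, which is $\langle v^4\rangle/\langle v^2\rangle$, cannot decrease with $\lambda$. So $\Gamma$ does not increase under compression.

It follows that $p(n')\le p\,(n'/n)^\Gamma$ for $n'<n$. Integrating $d(u/n)=p\,dn/n^2$ gives $u\le p/(\Gamma-1)$, that is, $\Gamma\le1+p/u$.

## Appendix C: Differential inequalities

*Proof of Eq. (18).* On the curve (15), let $\hat r$ be the radius corresponding to $\hat V$. Define $q$ and $\chi$ by Eq. (11), and put $S=(1-2\hat M/\hat r)^{1/2}$ and $\sigma=yq$. For $p\le P\le P_1$ we have $0<\hat M\le M^Y(\hat V)$, so $S>0$, $\sigma>0$ and $0<\chi<1$.

From $D\hat M=yP\hat V$ and $D\hat r=-y\hat r/3$,

$$
DS=-\sigma S,\qquad D\ln q=\tfrac y3+2\sigma+(1-\tfrac23y)\chi,\qquad D\chi=\chi\left[1-y-(1-\tfrac23y)\chi\right].
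$$

Together with $Dy=(y-\frac34)(y-\frac35)$, these give

$$
D\ln\sigma=2\sigma+\frac K3,\qquad K\equiv4y-\frac{81}{20}+\frac{27}{20y}+(3-2y)\chi .
$$

Differentiate the matching conditions (16) with respect to $\tau$, using Eqs. (12) and (14). At $P=p$ the result is

$$
W=\frac{pV}q,\qquad \frac{DW}W=\theta-\sigma,
$$

$$
\frac{D^2W}W=(1-y)(\theta-\sigma)-q\,Dy+\frac{q\dot\beta}{\beta^2}=\theta\eta-2\theta\sigma+\sigma^2-D\sigma .
$$

So $W$ agrees to second order at $P=p$ with a positive multiple $G$ of $Sh$.

The operator $L=D(D-\frac14)(D-\frac25)$ annihilates $W$. Using $D^2h=\eta Dh$, Leibniz's rule gives

$$
\begin{aligned}
\frac{LG}G={}&\hat\theta\left(\eta-\tfrac14\right)\left(\eta-\tfrac25\right)-\hat\theta\sigma\left(3\sigma+K+3\eta-\tfrac{13}{10}\right)\\
&-\sigma\left[3\sigma^2+\left(K-\tfrac{13}{20}\right)\sigma+N\right].
\end{aligned}\tag{C1}
$$

Here $N=K^2/9+DK/3-13K/60+1/10$. The terms in $\chi^2$ cancel, leaving $N=(1-\chi)N_0+\chi N_1$ with

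$$
N_0=\frac{28}9\left(y-\frac34\right)^2\left(1-\frac{18}{35y}\right),\qquad N_1=\frac43\left(y-\frac45\right)^2+\frac7{150}.
$$

Each of the three terms in Eq. (C1) is nonpositive for $y\ge12/23$.

- The first is, because $\frac14\le\eta\le\frac25$.
- For $y\le\frac32$ we have $K\ge2\sqrt{27/5}-\frac{81}{20}>0.597$. For $y>\frac32$ we have $K>2y-\frac{21}{20}>1$. Since $3\eta\ge\frac34$, the second term is nonpositive.
- For $y\ge\frac{27}{40}$, we have $K\ge\frac{13}{20}$ and $N\ge0$. For $\frac{12}{23}\le y\le\frac{27}{40}$, we have $N_0\ge\frac{28}9\cdot\frac9{1600}\cdot\frac1{70}=\frac1{4000}$, so $N\ge\frac1{4000}$. There $3\sigma^2+(K-\frac{13}{20})\sigma\ge-(0.053)^2/12>-\frac1{4000}$. So the third term is nonpositive.

Thus $Z=W-G$ satisfies $LZ\ge0$, with $Z=DZ=D^2Z=0$ at $P=p$. Integrating the three first-order factors of $L$ in turn gives $DZ\ge\frac25Z$ and $Z\ge0$. Since $D\ln G=\hat\theta-\sigma\le\frac25$, we obtain $W\ge G>0$ and $DW\ge(\hat\theta-\sigma)W$. This is Eq. (18). The same argument with $S=1$ and $\sigma=0$ gives $D\ln h_0\ge\hat\theta$. ∎

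*Proof of Lemma 2.* Put $z=1/\theta\le20$ and $\delta=\beta-\frac53$. At the center $\delta<0$. Consider $0\le\delta\le\frac14$, and set $s=z\delta\in[0,5]$.

Equation (7) gives $1/\Gamma\ge\frac35+\frac9{23}\theta$. In Eq. (14), drop the negative term $-\chi(\beta-\frac23)$ and maximize over $q$:

$$
\dot\beta\le\beta(1-2\theta)-\tfrac43-2\sqrt{\theta\beta(\beta/\Gamma-1)} .
$$

Using $\delta\ge s/20$, this becomes

$$
z\dot\delta\le\frac{z-10}3+0.9s-2\sqrt{B\left(s+\tfrac{25}{23}B\right)},\qquad B=1+0.03s .
$$

On $[0,5]$,

$$
4B\left(s+\tfrac{25}{23}B\right)-\left(\tfrac{25}{12}+0.9s-\tfrac{s^2}{16}\right)^2\ge0.006+s\,(0.51-0.427s+0.0929s^2)>0,
$$

since the last quadratic has negative discriminant. Therefore

$$
z\dot\delta<\frac13\left(z-\frac{65}4\right)+\frac{z^2\delta^2}{16}. \tag{C2}
$$

In particular, $\delta$ cannot reach zero while $z\le65/4$.

For larger $z$, put $x=\frac4{15}(z-\frac{65}4)\in[0,1]$ and

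$$
\hat\delta=0.192x^2-0.029x^3+0.074x^5 .
$$

Then $0\le\hat\delta\le0.237x^2$. Equation (13) gives $z\dot z\ge z-4$, and $z^2/(z-4)\le25$. At a point where $\delta=\hat\delta$, Eq. (C2) yields

$$
\frac{d\delta}{dx}<\frac{75x}{4(49+15x)}+\frac{375}{64}\hat\delta^2\le0.383x-0.089x^2+0.33x^4\le\frac{d\hat\delta}{dx}.
$$

So $\delta$ never reaches $\hat\delta$. Hence $\delta<\frac14$, which is $\beta<23/12$. ∎

*Proof of Lemma 3.* At all larger radii $\theta\le1/20$. Equations (7) and (13) then give $1/\Gamma\le19/30$ and $\chi\le3/22$. It suffices to show that

$$
\mathcal F=q\left(\dot\beta-\tfrac95\dot q-\tfrac53\dot\chi\right)>0\qquad\text{when }\beta=\bar\beta .
$$

Replacing $1/\Gamma$ by $19/30$ can only lower $\mathcal F$, and makes it linear in $\theta$. We need only check the two endpoints.

At $\theta=0$, Eqs. (12) and (14) give

$$
\mathcal F=\left(\tfrac45-\tfrac{18}5\chi\right)q^2+\left(\tfrac{31}{15}-\tfrac{10}3\chi\right)q\chi+\tfrac59\chi^2>0 .
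$$

At $\theta=1/20$, they give $5400\,\mathcal F=c_2q^2-c_1q+c_0$, with the exact coefficients

$$
c_2=3765.96-19440\chi,\qquad c_1=892.8-8910\chi+18000\chi^2,\qquad c_0=56-760\chi+2825\chi^2 .
$$

On $0\le\chi\le3/22$ we have $c_2>0$, and

$$
4c_0c_2-c_1^2=\left(46483.2+106617.6\chi-1991088\chi^2\right)-\left[18000\chi(0.156-\chi)\right]^2 .
$$

The first bracket is concave and exceeds $23000$ at both endpoints. The subtracted square is at most $(18000\times0.078^2)^2<12000$. So $4c_0c_2>c_1^2$, and $\mathcal F>0$ for all $q$. ∎
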